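\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}
\title[Klein-Gordon equations without definitizability]{Limiting absorption principle for Klein-Gordon equations without definitizability}
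\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generator $H$ of the abstract Klein-Gordon equation $\partial_t^2\phi-2\ii k\partial_t\phi+h\phi=0$. Georgescu, G\'erard and H\"afner proved weighted resolvent estimates for $H$ away from its eigenvalues and critical points, assuming that $h$ has finitely many negative eigenvalues.

We remove this assumption. Under a Mourre estimate, a sign condition and $C^{1,1}$ regularity, the limiting absorption principle in Besov spaces fails exactly at the eigenvalues. For superradiant equations with long-range potentials it fails exactly at the real resonances, which form a closed null set. At eigenvalues, including critical points, we obtain Laurent expansions of the resolvent when the coefficients are smooth, and we show that no finite order of smoothness suffices. We also prove propagation estimates for data of finite energy.
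\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the behavior near the real axis of the resolvent associated with
\begin{equation}\label{KG}
\partial_t^2\phi(t)-2\ii k\,\partial_t\phi(t)+h\phi(t)=0 .
\end{equation}
Here $\phi$ takes values in a Hilbert space $\cH$, $h$ is self-adjoint and bounded below, and $k$ is symmetric. The basic model is a charged field in an electric potential,
\begin{equation}\label{model}
(\partial_t-\ii v(x))^2\phi-\Delta\phi+m^2\phi=0,\qquad h=-\Delta+m^2-v^2,\quad k=v .
\end{equation}
The Cauchy data $(\phi,-\ii\partial_t\phi)$ evolve by $\e^{\ii tH}$, where
\[
H=\begin{pmatrix}0&1\\ h&2k\end{pmatrix}\quad\text{on}\quad\cE=\Dom|h|^{1/2}\oplus\cH .
\]
When $h$ is not positive, neither is the conserved energy, and $H$ may have non-real spectrum.

\subsection{Description of the main results}
Georgescu, G\'erard and H\"afner proved in \cite[Thm.~9.2]{GGH} that
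\begin{equation}\label{old}
\sup_{{\rm Re}\,z\in I,\ 0<|\im z|\le\ep_0}\|\jap x^{-\delta}(H-z)^{-1}\jap x^{-\delta}\|_{B(\cE)}<\infty,\qquad \tfrac12<\delta\le1,
\end{equation}
if the compact interval $I$ contains no threshold, eigenvalue or critical point, and $0\notin I$. They assume that $h$ is injective with finitely many negative eigenvalues, which makes the generator definitizable on a Pontryagin space. They also need a special splitting $h=b^2-r$, and $C^2$ regularity with respect to a conjugate operator $a$. For \eqref{model} with $m=0$ their hypotheses require dimension $d\ge3$ and a long-range part of $v$ below the Hardy constant. The underlying Krein space theorem \cite{GGH1} asks for regularity $C^\alpha$ with $\alpha>3/2$, and for a definite spectral projection on $I$. Scattering theory in the definitizable case is treated in \cite{G}.

If $v$ has different limits at two ends, the equation can be \emph{superradiant}. This was studied in dimension one by Bachelot \cite{Ba}, and abstractly in \cite{GGH2} for ends where exponentially weighted resolvents continue meromorphically across the real axis.

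Our hypotheses bear only on the pencil $p(z)=h+2zk-z^2$. We assume that its coefficients are of class $C^{1,1}(a)$. Condition (P) at $\lambda\in\rr$ says that, on the Weyl sequences of $p(\lambda)$, the commutator $[p(\lambda),\ii a]$ is positive and $\lambda-k$ has a sign. Let $\cB$ be the Besov space of order $\frac12$ associated with $a$. The class $C^{1,1}(a)$ and the space $\cB$ are those of the sharp Mourre theory for self-adjoint operators \cite[Ch.~7]{ABG}. We prove the following.

\begin{enumerate}
\item Under (P), $(H-z)^{-1}$ is bounded from $\cB$ to $\cB^*$ near $\lambda$ \emph{if and only if} $\lambda$ is not an eigenvalue. It then has continuous boundary values (Thm.~\ref{thm:lap}). This contains \eqref{old}, see Subsect.~\ref{ss:old}.

\item The sign of $\lambda-k$ may differ from one end to another. The same conclusions then hold \emph{if and only if} $\lambda$ is not a real resonance (Thm.~\ref{thm:glue}). Long-range potentials are allowed. If $\rho(H)$ is dense, as it is in our examples, the resonances form a closed set of measure zero.

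\item Under (P), at an eigenvalue of index $n$ whose root space is non-degenerate, the norm from $\cB$ to $\cB^*$ is $O(|z-\lambda|^{-n})$. For smooth coefficients and dense $\rho(H)$, the resolvent has a finite Laurent expansion from each half-plane at \emph{every} eigenvalue (Thm.~\ref{thm:crit}). This is false for every finite order of smoothness (Prop.~\ref{prop:counter}).

\item Away from the exceptional points, $\e^{\ii tH}\chi(H)$ is uniformly bounded and satisfies an integrated decay estimate in $\cB^*$ (Thm.~\ref{thm:prop}). Unlike in \cite[Prop.~11.3]{GGH}, the data carry no weight.
\end{enumerate}

For example, consider \eqref{model} on $\rr^d$ with any $d\ge1$, any $m\ge0$, and $v$ a symbol of negative order. If $\chi\in C_0^\infty(\{|\lambda|>m\})$, the solution with data $\chi(H)f$ satisfies
\begin{equation}\label{local}
\sup_{R\ge1}\frac1R\int_\rr\int_{|x|<R}\big(|\phi|^2+|\nabla\phi|^2+|\partial_t\phi|^2\big)\,dx\,dt\le C\|f\|_\cE^2 .
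\end{equation}
All our results are local in energy. We do not treat thresholds, uniformity at high energy, or asymptotic completeness, so the results of \cite{GGH2} are not contained in ours.

\subsection{Methods}
We use no Krein space functional calculus. We add to $p(z)$ an absorbing term of finite rank and apply Mourre's differential inequality \cite{M} to the resulting pencil. The regularization is that of Boutet de Monvel, Georgescu and Sahbani \cite{BGS}, see also \cite{ABG,JMP}. Dissipative versions of Mourre's method are due to Royer \cite{Ro} and to Boussaid and Gol\'enia \cite{BG}. Removing an embedded eigenvalue by a finite rank perturbation is an idea found in \cite{AHS}, and the self-adjoint resolvent near such an eigenvalue is studied in \cite{CGH}.

The sign condition in (P) is the pencil form of the spectral points of type $\pi_\pm$ of Azizov, Jonas and Trunk \cite{AJT}, see also \cite{LMM}. The finite order of growth in Thm.~\ref{thm:crit}~(2) is known in their setting; we give a direct proof. The ends are glued by a parametrix, as in \cite{GGH2}. For the link between spectral singularities and outgoing solutions, compare \cite{FF}. The passage from resolvent bounds to time-dependent bounds follows ideas of Kato \cite{K} and Naboko \cite{N}.

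\subsection{Plan of the paper}
Sect.~\ref{s:prep} fixes the notation and the hypotheses. Sect.~\ref{s:abs} contains the estimates for pencils with absorption. The limiting absorption principle is proved in Sect.~\ref{s:lap}, and eigenvalues are studied in Sect.~\ref{s:crit}. Sect.~\ref{s:prop} deals with propagation estimates and Sect.~\ref{s:ex} with examples. A lemma on matrix functions is proved in the Appendix.

\section{Some preparations}\label{s:prep}

\subsection{Notations}
The Hilbert space $\cH$ is separable, and $(\cdot|\cdot)$ is antilinear on the left. We denote by $B_\infty$ the compact operators, and $S^\#$ stands for either of $S$, $S^*$. We write $z=\tau+\ii\mu$ and
\[
D^\pm(\lambda,r)=\{z:\ |z-\lambda|<r,\ \pm\mu>0\}.
\]

Fix a self-adjoint operator $a$ on $\cH$. Let $\cH_s$ be its Sobolev scale, with norms $\|u\|_s=\|\jap a^su\|$, and let $\cH_\infty=\bigcap_s\cH_s$. Let $E_0=1_{[0,1[}(|a|)$ and $E_j=1_{[2^{j-1},2^j[}(|a|)$ for $j\ge1$. The Besov space $\cB=(\cH_1,\cH)_{1/2,1}$ and its adjoint space have the norms
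\[
\|u\|_\cB=\sum_j2^{j/2}\|E_ju\|,\qquad\|u\|_{\cB^*}=\sup_j2^{-j/2}\|E_ju\| .
\]
For $s>\frac12$ we have $\cH_s\subset\cB\subset\cH_{1/2}$ and $\cB^*\subset\cH_{-s}$.

Set $\cW_tS=\e^{\ii ta}S\e^{-\ii ta}$. A bounded operator $S$ belongs to $C^n(a)$ if $t\mapsto\cW_tS$ is strongly $C^n$, and to $C^{1,1}(a)$ if
\[
\int_0^1\|(\cW_t-1)^2S\|\,t^{-2}dt<\infty .
\]
We use the following facts from \cite[Ch.~5]{ABG}. These classes are $*$-algebras, stable under inversion, and $C^2(a)\subset C^{1,1}(a)\subset C^1(a)$. If $S\in C^{1,1}(a)$, then $t\mapsto\cW_tS$ is $C^1$ in norm, so $[a,S]$ is compact when $S$ is. Elements of $C^n(a)$, $n\ge1$, act boundedly on $\cH_s$ for $|s|\le n$, and on $\cB$ and $\cB^*$.

\subsection{Quadratic pencils}\label{ss:pencil}
Let $h$ be self-adjoint and bounded below, let $\cG=\Dom|h|^{1/2}$, and let $k\in B(\cG,\cH)$ be symmetric. The operator $H$ has domain $\Dom h\oplus\cG$. Fix $\gamma$ with $h+\gamma\ge1$. The operator associated with $(h+\gamma,k)$ is self-adjoint for a Hilbert norm on $\cE$ \cite[Thm.~5.4]{GGH}, and differs from $H$ by a bounded operator. Hence $\e^{\ii tH}$ is a $C_0$-group.

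Fix a self-adjoint $\Lambda\ge1$ with domain $\cG$, and set
\[
P(z)=\Lambda^{-1}p(z)\Lambda^{-1}\in B(\cH),\qquad P(z)^*=P(\bar z).
\]
Our standing hypothesis is
\[
{\rm(R)}\qquad\Lambda^{-1},\quad\Lambda^{-1}h\Lambda^{-1},\quad\Lambda^{-1}k\Lambda^{-1}\ \in\ C^{1,1}(a).
\]
We write ${\rm(R_\infty)}$ when these three operators belong to $C^n(a)$ for all $n$.

The kernel of $H-z$ consists of the vectors $(\Lambda^{-1}u,z\Lambda^{-1}u)$ with $u\in\Ker P(z)$. By \cite[Prop.~5.3]{GGH}, $z\in\rho(H)$ if and only if $P(z)$ is invertible. We identify $\cE$ with $\cH\oplus\cH$ by $(f_0,f_1)\mapsto(\Lambda f_0,f_1)$, and keep the symbols $\cH_s$, $\cB$, $\cB^*$ for the spaces built on $a\oplus a$. The resolvent formula in the same proposition then reads
\begin{equation}\label{RP}
R(z):=(H-z)^{-1}=\begin{pmatrix}0&0\\ \Lambda^{-1}&0\end{pmatrix}+\begin{pmatrix}1\\ z\Lambda^{-1}\end{pmatrix}P(z)^{-1}\begin{pmatrix}\Lambda^{-1}(z-2k)\Lambda^{-1}&\ \Lambda^{-1}\end{pmatrix}.
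\end{equation}
Conversely, $P_\gamma=\Lambda^{-1}(h+\gamma)\Lambda^{-1}$ is invertible, and
\begin{equation}\label{PR}
P(z)^{-1}=\big(1+zR_{00}(z)+\gamma R_{01}(z)\Lambda^{-1}\big)P_\gamma^{-1}.
\end{equation}

\begin{remark}\label{rem:dense}
If $\Lambda^{-1}k\Lambda^{-1}$ is compact, then $\rho(H)$ is dense in $\cc$. Indeed $P(z)$ is then Fredholm when $z^2\notin\sigma(h)$, hence in each open half-plane minus a bounded segment of $\ii\rr$. These two sets are connected and meet $\rho(H)$, so the analytic Fredholm theorem applies.
\end{remark}

\subsection{Mourre estimate for pencils}
A \emph{Weyl sequence} at $\lambda\in\rr$ is a sequence of unit vectors $u_n$ with $u_n\to0$ weakly and $P(\lambda)u_n\to0$. For a bounded self-adjoint $S$, we write $S\succ_\lambda0$ if $\liminf(u_n|Su_n)>0$ for all Weyl sequences at $\lambda$. Set
\[
M(\lambda)=[P(\lambda),\ii a],\qquad W(\lambda)=-P'(\lambda)=2\Lambda^{-1}(\lambda-k)\Lambda^{-1}.
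\]
The positivity hypothesis at $\lambda$ is
\[
{\rm(P)}\qquad M(\lambda)\succ_\lambda0,\qquad\sigma W(\lambda)\succ_\lambda0\ \text{ for some }\sigma\in\{1,-1\}.
\]
The first condition is the Mourre estimate, with compact remainder, for the self-adjoint operator $P(\lambda)$ at energy $0$.

\begin{lemma}\label{lem:pos}
Assume {\rm(P)} at $\lambda$. For some $c,C>0$, the inequalities
\begin{equation}\label{pos}
M(\lambda),\ \sigma W(\lambda)\ \ge\ 2c-C\big(P(\lambda)^2+\Theta^*\Theta\big)
\end{equation}
hold in each of the following cases:
\begin{enumerate}
\item $\Theta=\Pi$ is a suitable finite rank orthogonal projection with range in $\cH_\infty$;
\item $\Theta$ is any bounded operator from $\cH$ to a Hilbert space which is injective on $\Ker P(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $\Theta_n$ be finite rank orthogonal projections with ranges in $\cH_\infty$, increasing strongly to $1$. In case (2), let $\Theta_n=\Theta$. Let $S$ be $M(\lambda)$ or $\sigma W(\lambda)$. It suffices to show that $S+n(P(\lambda)^2+\Theta_n^*\Theta_n)\ge1/n$ for large $n$.

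Otherwise, along a subsequence, there are unit vectors $u_n$ with $P(\lambda)u_n\to0$, $\Theta_nu_n\to0$ and $(u_n|Su_n)<1/n$. In both cases every weak limit point of $(u_n)$ is zero. This contradicts $S\succ_\lambda0$.
\end{proof}

By continuity, \eqref{pos} persists at nearby points with the same $\Pi$. In particular (P) is an open condition.

\section{Pencils with absorption}\label{s:abs}

In this section $P$ may be any polynomial with self-adjoint coefficients in $C^{1,1}(a)$.

\subsection{A differential inequality}
For $\zeta\in C_0^\infty(\rr)$ write $\zeta(x)=\int\hat\zeta(t)\e^{\ii tx}dt$, and set
\[
\zeta(\ep\,\ad)S=\int\hat\zeta(t)\,\cW_{\ep t}S\,dt .
\]
Fix a real $\theta\in C_0^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$. Put
\[
\varphi(x)=\e^{-x}\theta(x),\qquad\psi(x)=x\varphi'(x)+x\varphi(x),\qquad S_\ep=\varphi(\ep\,\ad)S .
\]
The function $\psi$ is supported in $1\le|x|\le2$. For $S\in C^{1,1}(a)$ we have
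\begin{gather}
S_\ep=S-\ep[a,S]+o(\ep),\qquad\ep\partial_\ep S_\ep+\ep[a,S_\ep]=\psi(\ep\,\ad)S,\label{reg1}\\
\|\psi(\ep\,\ad)S\|\le C_n\|(\cW_\ep-1)^nS\|,\qquad n\ge1.\label{reg2}
\end{gather}
The first formula follows from $\varphi(0)=1$, $\varphi'(0)=-1$, and the second from integration by parts. Estimate \eqref{reg2} holds because $\psi(x)(\e^{\ii x}-1)^{-n}\in C_0^\infty(\rr)$.

The spectral theorem gives, for $0<\ep\le1$ and $s\ge0$,
\begin{equation}\label{vec}
\begin{gathered}
\|\varphi(\pm\ep a)f\|_\cB\le C\|f\|_\cB,\qquad\|f-\varphi(\pm\ep a)f\|\le C\ep^{1/2}\|f\|_\cB,\\
\int_0^1\|\psi(\pm\ep a)f\|\,\ep^{-3/2}d\ep\le C\|f\|_\cB,\qquad\|\psi(\pm\ep a)f\|\le C_s\ep^s\|f\|_s .
\end{gathered}
\end{equation}
For the integral, note that $\psi(\pm\ep a)E_j=0$ unless $\ep\ge2^{-j}$.

Let $T(z)$ be a polynomial with coefficients in $C^{1,1}(a)$, and set $\Psi_\ep(z)=\psi(\ep\,\ad)T(z)$. Where $T_\ep(z)$ is invertible, set
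\[
G_\ep(z)=T_\ep(z)^{-1},\qquad\hat G_\ep(z)=\varphi(-\ep a)G_\ep(z)\varphi(\ep a).
\]
By \eqref{reg1}, $\ep\partial_\ep G_\ep=-G_\ep\Psi_\ep G_\ep-\ep[a,G_\ep]$. Also $\ep\partial_\ep\varphi(\pm\ep a)=\psi(\pm\ep a)\mp\ep a\varphi(\pm\ep a)$. The terms containing $\ep a$ as a factor cancel, which leaves
\begin{equation}\label{der}
\ep\partial_\ep\hat G_\ep=\psi(-\ep a)G_\ep\varphi(\ep a)+\varphi(-\ep a)G_\ep\psi(\ep a)-\varphi(-\ep a)G_\ep\Psi_\ep G_\ep\varphi(\ep a).
\end{equation}
For $z$ in a fixed bounded set $U$, \eqref{reg2} with $n=2$ gives $\|\Psi_\ep(z)\|\le\ep^2\omega(\ep)$ with $\omega\in L^1(]0,1[)$. From now on $\nu=\mu+\ep$.

\begin{lemma}\label{lem:diff}
Given $T$, $U$ and $c,C_0>0$, there are $\delta_0\in\,]0,1]$ and $C>0$ with the following property. Let $z\in U$, $\mu>0$ and $0<\delta\le\delta_0$. Assume that, for both values of $\#$,
\begin{equation}\label{quad0}
c\nu\|u\|^2\le|(u|T_\ep(z)u)|+C_0\delta^{-1}\|T_\ep(z)^\#u\|^2,\qquad u\in\cH,\ 0\le\ep\le\delta .
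\end{equation}
Then $T_\ep(z)$ is invertible for $0\le\ep\le\delta$, and
\[
\|G_\ep\|\le C\big(\nu^{-1}+(\nu\delta)^{-1/2}\big),\qquad\|G_\ep\|_{\cB\to\cB^*}\le\frac C\delta,\qquad\|G_\ep^\#\|^2_{\cB\to\cH}\le\frac C{\nu\delta}.
\]
\end{lemma}

\begin{proof}
By \eqref{quad0}, $\|u\|\le C(\nu^{-1}+(\nu\delta)^{-1/2})\|T_\ep^\#u\|$. This gives invertibility and the first bound. Since $\mu>0$, the number
\[
N=\delta^{-1}+\sup_{0\le\ep\le\delta}\|G_\ep\|_{\cB\to\cB^*}
\]
is finite. Taking $u=G_\ep^\#f$ in \eqref{quad0}, we get
\begin{equation}\label{half}
\|G_\ep^\#\|^2_{\cB\to\cH}\le CN/\nu\le CN/\ep .
\end{equation}
We integrate \eqref{der} from $\ep$ to $\delta$, using \eqref{vec}, \eqref{half} and $\|G_\delta\|\le C/\delta$. This yields
\[
\|\hat G_\ep\|_{\cB\to\cB^*}\le C\delta^{-1}+CN^{1/2}+CN\int_0^\delta\omega .
\]
By \eqref{vec} and \eqref{half} again, $\|G_\ep-\hat G_\ep\|_{\cB\to\cB^*}\le CN^{1/2}$. So $N$ obeys the same inequality as $\|\hat G_\ep\|_{\cB\to\cB^*}$, with a constant $C$ independent of $z$ and $\delta$. Choosing $\delta_0$ with $C\int_0^{\delta_0}\omega\le\frac12$ gives $N\le C'/\delta$. The last bound now follows from \eqref{half}.
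\end{proof}

\subsection{Resolvent estimates}

\begin{definition}
A holomorphic function $G:D^\pm(\lambda,r)\to B(\cH)$ has \emph{property} (L) if the following hold for every $s>\frac12$.
\begin{itemize}
\item[(L1)] $\|G(z)\|_{\cB\to\cB^*}+|\mu|^{1/2}\|G(z)^\#\|_{\cB\to\cH}+|\mu|\,\|G(z)\|\le C$.
\item[(L2)] $G$ extends to the closed half-disc as a norm continuous function with values in $B(\cH_s,\cH_{-s})$.
\item[(L3)] For $0<\pm\mu<r/2$ and $f\in\cH$,
\[
\int_{|\tau-\lambda|<r/2}\Big(\|G(\tau+\ii\mu)f\|_{-s}^2+|\mu|\,\|G(\tau+\ii\mu)f\|^2\Big)d\tau\le C_s\|f\|^2 .
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:core}
Assume \eqref{pos} with $\Theta=\Pi$, an orthogonal projection of finite rank, possibly zero, with range in $\cH_\infty$. Then for small $r$ the operators $P(z)\mp\ii\sigma\Pi$ are invertible on $D^\pm(\lambda,r)$, and their inverses $G^\pm(z)$ satisfy:
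\begin{enumerate}
\item $G^\pm$ has property {\rm(L)};
\item $\|\Pi G^\pm(\tau)\Pi\|\le1$ for real $\tau$ with $|\tau-\lambda|\le r$;
\item if the coefficients of $P$ belong to $C^n(a)$ for all $n$, then $G^\pm$ is of class $C^j$ on the closed half-disc, with values in $B(\cH_s,\cH_{-s})$, whenever $s>j+\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $P(z)$ by $P(-z)$, and $(P,a)$ by $(-P,-a)$, we may restrict ourselves to $D^+$ and $\sigma=1$. Let $T(z)=P(z)-\ii\Pi$ and $G=G^+$.

\emph{Step 1: proof of} (L1). We have $[a,P(\lambda)]=\ii M(\lambda)$, and $\ii[a,\Pi]$ is self-adjoint. So \eqref{reg1} gives
\begin{equation}\label{imag}
-\im T_\ep(z)=\mu W(\lambda)+\ep M(\lambda)+\Pi+\nu\,o(1),\qquad T_\ep(z)=P(\lambda)-\ii\Pi+o(1),
\end{equation}
where $o(1)\to0$ in norm as $\ep+|z-\lambda|\to0$. The second formula shows that
\[
\|P(\lambda)u\|\le\|T_\ep(z)^\#u\|+\|\Pi u\|+o(1)\|u\| .
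\]
Inserting \eqref{pos} in the first, we obtain for small $\ep+|z-\lambda|$
\begin{equation}\label{quad}
c\nu\|u\|^2+(1-C_1\nu)\|\Pi u\|^2\le-\im(u|T_\ep(z)u)+C_1\nu\|T_\ep(z)^\#u\|^2 .
\end{equation}
Fix $r$ and $\delta$ so small that \eqref{quad} holds, with $4C_1\nu\le1$, for $z\in D^+(\lambda,r)$ and $0\le\ep\le\delta$. Then \eqref{quad0} holds with $C_0=1$. After decreasing $\delta$, Lemma~\ref{lem:diff} gives
\begin{equation}\label{eps}
\|G_\ep\|_{\cB\to\cB^*}+\nu^{1/2}\|G_\ep^\#\|_{\cB\to\cH}+\nu\|G_\ep\|\le C .
\end{equation}
For $\ep=0$ this is (L1).

\emph{Step 2: proof of} (L2) \emph{and} (3). By \eqref{eps} and a Neumann series, $T_\ep(z')$ is invertible for $z'$ within distance $c'\ep$ of $D^+(\lambda,r)$. The bounds $\|G_\ep^\#(z')\|_{\cB\to\cH}\le C\ep^{-1/2}$ persist there. Hence \eqref{der} and \eqref{vec} give, on this larger set,
\[
\|\partial_\ep\hat G_\ep(z')\|_{\cH_s\to\cH_{-s}}\le C\big(\ep^{s-3/2}+\omega(\ep)\big).
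\]
The right-hand side is integrable for $s>\frac12$. Since $G=\hat G_\delta-\int_0^\delta\partial_\ep\hat G_\ep\,d\ep$ on $D^+(\lambda,r)$, dominated convergence gives (L2).

Under the hypothesis of (3) we can take $\omega(\ep)=O(\ep^\infty)$, by \eqref{reg2}. Cauchy's inequalities then bound $\partial_z^j\partial_\ep\hat G_\ep$ by $C\ep^{s-3/2-j}$ on the closed half-disc. This is integrable for $s>j+\frac12$.

\emph{Step 3: proof of} (2). Let $\xi$ be a unit vector in $\Ran\Pi$, and take $\ep=0$, $u=G(z)\xi$ in \eqref{quad}. We get $(1-C_1\mu)\|\Pi u\|^2\le\|\Pi u\|+C_1\mu$. Now let $\mu\to0$.

\emph{Step 4: proof of} (L3). Let $Q=\jap a^{-s}$ or $Q=0$, and set $T_Q=T-\ii Q^2$. From \eqref{quad} with $\ep=0$, and $4C_1\mu\le1$, we get
\[
c\mu\|u\|^2+\tfrac12\|Qu\|^2\le-\im(u|T_Qu)+2C_1\mu\|T_Q^\#u\|^2 .
\]
So $T_Q(z)$ is invertible and $\|T_Q(z)^{-1}\|\le C/\mu$. Set $u(z)=T_Q(z)^{-1}f$ and $F(z)=(f|u(z))$. Then
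\begin{equation}\label{herg}
c\mu\|u(z)\|^2+\tfrac12\|Qu(z)\|^2\le\im F(z)+2C_1\mu\|f\|^2 .
\end{equation}
Let $\chi\ge0$ be smooth, supported in $|\tau-\lambda|<r/2$, and equal to $1$ for $|\tau-\lambda|\le r/4$. Put $\Phi(\mu)=\int\chi(\tau)F(\tau+\ii\mu)d\tau$. Since $F$ is holomorphic, $\Phi''=-\int\chi''F\,d\tau$, so $|\Phi|+|\Phi''|\le C\|f\|^2/\mu$. Integrating twice shows that $|\Phi|\le C\|f\|^2$ on $]0,r/2]$.

Thus the integral against $\chi$ of the left-hand side of \eqref{herg} is at most $C\|f\|^2$. For $Q=0$ this bounds the second term in (L3). For $Q=\jap a^{-s}$ we have $QGf=(1-\ii QGQ)Qu$, and $QGQ$ is bounded by (L1). This bounds the first term. It remains to replace $r$ by $r/2$.
\end{proof}

\section{Limiting absorption principle}\label{s:lap}

\begin{definition}
A point $\lambda\in\rr$ is \emph{regular} if, for some $r>0$, both half-discs $D^\pm(\lambda,r)$ lie in $\rho(H)$ and $\|R(z)\|_{\cB\to\cB^*}$ is bounded on them.
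\end{definition}

The regular points form an open set. By \eqref{RP} and \eqref{PR}, we may replace $R(z)$ by $P(z)^{-1}$ in this definition.

\subsection{Operators with several ends}
We say that (G) holds at $\lambda$ if the following data exist, where the index $l$ runs over a finite set.
\begin{itemize}
\item[(G1)] Pairs $(h_l,k_l)$ with the same space $\cG$, which satisfy (R), and (P) at $\lambda$, for the same $\Lambda$ and $a$. Their signs $\sigma_l$ are arbitrary.
\item[(G2)] Bounded self-adjoint operators $j_l$ preserving $\cG$, with $\sum j_l^2=1$ and $J_l:=\Lambda j_l\Lambda^{-1}\in C^1(a)$.
\item[(G3)] A number $s_0\in\,]\frac12,1]$ such that, for all $z$,
\[
V_l(z):=\Lambda^{-1}\big(j_lp(z)-p_l(z)j_l\big)\Lambda^{-1}=J_l^*P(z)-P_l(z)J_l\in B_\infty(\cH_{-s_0},\cH_{s_0}).
\]
\end{itemize}
Condition (P) is the special case of a single end, with $j=1$ and $V=0$. Superradiance corresponds to signs $\sigma_l$ that differ.

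Let $\Pi_l$ and $G_l^\pm$ be given by Lemma~\ref{lem:pos}~(1) and Prop.~\ref{prop:core}. A vector $u\in\cH_{-s_0}$ is \emph{outgoing} (sign $+$) or \emph{incoming} (sign $-$) at $\lambda$ if
\begin{equation}\label{out}
u=\sum_lJ_lG_l^\pm(\lambda)g_l\quad\text{for some }g_l\in\cH_{s_0}.
\end{equation}
We call $\lambda$ a \emph{resonance} if $P(\lambda)u=0$ has a non-zero solution which is outgoing or incoming. By the next theorem, this does not depend on the choices made.

\begin{theorem}\label{thm:glue}
Assume {\rm(R)}, and {\rm(G)} at $\lambda$. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is regular;
\item $\lambda$ is not a resonance;
\item for some $r>0$, $D^\pm(\lambda,r)\subset\rho(H)$, and $P(z)^{-1}$ and $R(z)$ have property {\rm(L)} on both half-discs.
\end{enumerate}
If $\lambda$ is in the closure of $\rho(H)$, the resonances near $\lambda$ form a closed set of Lebesgue measure zero.
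\end{theorem}

\begin{proof}
We work on $D^\pm(\lambda,r)$ and drop the superscript $\pm$. Set
\[
E(z)=\sum_lJ_lG_l(z)J_l^*,\qquad\Gamma(z)=\sum_lJ_lG_l(z)\big(V_l(z)\pm\ii\sigma_l\Pi_lJ_l\big).
\]
Since $\sum J_l^2=1$, condition (G3) gives
\begin{equation}\label{param}
E(z)P(z)=1+\Gamma(z).
\end{equation}
The function $E$ has property (L). For every $s>\frac12$, $\Gamma$ is norm continuous on the closed half-disc with values in $B_\infty(\cH_{-s_0},\cH_{-s})$. It is compact on $\cH$ for $\mu\neq0$, and
\begin{equation}\label{Gam}
\|\Gamma(z)w\|_{\cB^*}+|\mu|^{1/2}\|\Gamma(z)w\|\le C\|w\|_{-s_0}.
\end{equation}

$(1)\Rightarrow(2)$. Let $u$ be as in \eqref{out}, with $P(\lambda)u=0$. Set $u(z)=\sum J_lG_l(z)g_l\in\cH$. Taking adjoints in (G3), we find
\[
P(z)u(z)=\sum_l\Big(J_l^*g_l+\big(V_l(\bar z)^*\pm\ii\sigma_lJ_l^*\Pi_l\big)G_l(z)g_l\Big).
\]
The right-hand side converges in $\cH_{s_0}$ as $z\to\lambda$. Its limit must be $P(\lambda)u=0$. Thus
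\begin{equation}\label{approx}
u(z)\to u\ \text{ in }\cH_{-s_0},\qquad P(z)u(z)\to0\ \text{ in }\cH_{s_0}.
\end{equation}
If $\lambda$ is regular, this forces $u=0$.

$(2)\Rightarrow(3)$. Consider the map
\[
\mathcal A(z):\cH_{-s_0}\to\cH_{-s_0}\oplus\cH_{-s_0},\qquad\mathcal A(z)u=\big((1+\Gamma(z))u,\ P(z)u\big).
\]
If $\mathcal A(\lambda)u=0$, then $u=-\Gamma(\lambda)u$ has the form \eqref{out}, so $u=0$. Since $\Gamma(\lambda)$ is compact, $\mathcal A(\lambda)$ is bounded below. After decreasing $r$, $\mathcal A(z)$ therefore has a left inverse $(L_1(z),L_2(z))$ which is norm continuous on the closed half-disc.

By \eqref{param}, $P(z)$ is injective on $\cH$ and has closed range for $\mu\ne0$. This holds in both half-discs, and $P(z)^*=P(\bar z)$, so $P(z)$ is invertible. Moreover
\[
P^{-1}=E-\Gamma P^{-1}=E-\Gamma\,(L_1E+L_2).
\]
The continuity of $\Gamma$ and $L_i$ gives (L2). By \eqref{Gam}, the vector $w=\Gamma(L_1E+L_2)f$ satisfies
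\[
\|w\|_{\cB^*}+|\mu|^{1/2}\|w\|\le C\big(\|Ef\|_{-s_0}+\|f\|\big).
\]
So (L1) and (L3) pass from $E$ to $P^{-1}$. Property (L) passes to $R$ by \eqref{RP}.

The implication $(3)\Rightarrow(1)$ is clear.

Finally, let $\lambda$ be in the closure of $\rho(H)$. The set $\rho(H)$ is open and symmetric, so we can pick $z_0\in\rho(H)\cap D^\pm(\lambda,r)$. On $\cH_{-s_0}$ define
\[
Z(z)=1+\Gamma(z)-\Gamma(z_0)P(z_0)^{-1}P(z).
\]
Then $Z-1$ is compact, holomorphic, and norm continuous up to the boundary, and $Z(z_0)=1$. By the boundary form of the analytic Fredholm theorem \cite[Sect.~1.8]{Y}, these properties imply that $Z(\tau)$ is invertible for almost every real $\tau$ near $\lambda$.

If $u$ is a solution of $P(\tau)u=0$ of the form \eqref{out} at $\tau$, then \eqref{param} and \eqref{approx} at $\tau$ give $(1+\Gamma(\tau))u=0$. Hence $Z(\tau)u=0$. So the resonances form a null set. This set is closed because the regular points form an open set.
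\end{proof}

\subsection{The non-superradiant case}

\begin{theorem}\label{thm:lap}
Assume {\rm(R)}, and {\rm(P)} at $\lambda$. Then $\Ker(H-\lambda)$ is finite dimensional, and $\lambda$ is regular if and only if $\Ker(H-\lambda)=\{0\}$. In that case $R(z)$ has property {\rm(L)} on both sides of $\lambda$.
\end{theorem}

\begin{proof}
Let $u\in\Ker P(\lambda)$ with $\Pi u=0$. For $z=\lambda+\ii\mu$ we have $u=G^+(z)(P(z)-P(\lambda))u$. By (L1), $\|u\|_{\cB^*}\le C\mu^{1/2}\|u\|$, so $u=0$. Hence $\dim\Ker P(\lambda)\le\operatorname{rank}\Pi$.

If $\lambda$ is regular, $P(z)^{-1}$ satisfies (L1) by Thm.~\ref{thm:glue}. The same argument with $P(z)^{-1}$ in place of $G^+(z)$ gives $\Ker P(\lambda)=\{0\}$.

Conversely, if $\Ker P(\lambda)=\{0\}$, we can take $\Theta=0$ in Lemma~\ref{lem:pos}~(2). Then Prop.~\ref{prop:core} applies with $\Pi=0$, and we conclude by \eqref{RP}.
\end{proof}

\begin{remark}[Charge space]
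Let $K$ be the generator on the charge space $\Lambda^{-1/2}\cH\oplus\Lambda^{1/2}\cH$, which we identify with $\cH\oplus\cH$. By \cite[Prop.~6.3]{GGH}, $\rho(K)=\rho(H)$, and $(K-z)^{-1}$ is given by \eqref{RP} with the two outer factors replaced by
\[
\begin{pmatrix}\Lambda^{-1/2}\\ \Lambda^{-1/2}(z-k)\Lambda^{-1}\end{pmatrix},\qquad\begin{pmatrix}\Lambda^{-1}(z-k)\Lambda^{-1/2}&\ \Lambda^{-1/2}\end{pmatrix}.
\]
So if $\Lambda^{-1/2}$ and $\Lambda^{-1/2}k\Lambda^{-1}$ belong to $C^1(a)$, then $(K-z)^{-1}$ has property (L) whenever $P(z)^{-1}$ does.
\end{remark}

\section{Eigenvalues and critical points}\label{s:crit}

The conserved charge is the hermitian form
\[
q(f,g)=(f_0|g_1)+(f_1|g_0)-2(kf_0|g_0).
\]
It extends to $f\in\cE$ and $g\in\cH\oplus\cG^*$. If $\hat H:\cE\to\cH\oplus\cG^*$ is the extension of $H$, then $q(Hf,g)=q(f,\hat Hg)$ for $f\in\Dom H$ and $g\in\cE$.

\begin{theorem}\label{thm:crit}
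Assume {\rm(R)}, and {\rm(P)} at $\lambda$. In each of the following cases there is $r>0$ such that $D^\pm(\lambda,r)\subset\rho(H)$ and the stated conclusion holds on these half-discs.
\begin{enumerate}
\item If $q$ is non-degenerate on $\mathcal L=\Ker(H-\lambda)^n$ for some $n\ge1$, then
\[
\|R(z)\|_{\cB\to\cB^*}\le C|z-\lambda|^{-n}.
\]
\item If $\lambda$ is in the closure of $\rho(H)$, then $\|R(z)\|\le C|\mu|^{-n}$ for some $n$.
\item If $\lambda$ is in the closure of $\rho(H)$ and ${\rm(R_\infty)}$ holds, there is an integer $n$ such that $\|R(z)\|_{\cB\to\cB^*}\le C|z-\lambda|^{-n}$ and
\begin{equation}\label{laurent}
R(z)=\sum_{j=1}^n\frac{A_j^\pm}{(z-\lambda)^j}+R_{\rm reg}^\pm(z).
\end{equation}
Here the $A_j^\pm$ have finite rank, and $R^\pm_{\rm reg}$ is of class $C^i$ on the closed half-disc with values in $B(\cH_s,\cH_{-s})$, for all $i\ge0$ and $s>n+i+\frac12$.
\end{enumerate}
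In cases {\rm(1)} and {\rm(3)}, no other eigenvalue lies near $\lambda$.
\end{theorem}

\begin{proof}
As before we may assume $\sigma=1$. Since $P(\bar z)^{-1}=(P(z)^{-1})^*$, it suffices by \eqref{RP} to study $P(z)^{-1}$ on $D^+$.

(1) By Thm.~\ref{thm:lap}, $\mathcal L$ is finite dimensional. Let $(\phi_j)$ be a basis of $\mathcal L$. For $u\in\cH$ set $f_z=(\Lambda^{-1}u,z\Lambda^{-1}u)$ and $\Theta u=(q(\phi_j,f_\lambda))_j$. Non-degeneracy implies that $\Theta$ is injective on $\Ker P(\lambda)$, so \eqref{pos} holds.

For $z\ne\lambda$ near $\lambda$, write $\phi_j=(H-\bar z)\phi_j'$ with $\phi_j'\in\mathcal L$ of norm $O(|z-\lambda|^{-n})$. Since $(\hat H-z)f_z=(0,\Lambda P(z)u)$, we have $q(\phi_j,f_z)=(\Lambda(\phi'_j)_0|P(z)u)$. Using this for $z$ and for $\bar z$, we get
\[
\|P(\lambda)u\|+\|\Theta u\|\le C|z-\lambda|^{-n}\|P(z)^\#u\|+C|z-\lambda|\,\|u\| .
\]
Let $\delta=\eta|z-\lambda|^n$ with $0<\eta\le1$, and let $0\le\ep\le\delta$. Then $\|P_\ep(z)-P(z)\|\le C\delta$, so
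\[
\|P(\lambda)u\|+\|\Theta u\|\le C\delta^{-1}\|P_\ep(z)^\#u\|+C(\eta+|z-\lambda|)\|u\| .
\]
We combine this with \eqref{pos} and with \eqref{imag} for $\Pi=0$. For fixed small $\eta$ and $r$, we obtain
\[
c\nu\|u\|^2\le|(u|P_\ep(z)u)|+C\nu\delta^{-2}\|P_\ep(z)^\#u\|^2 .
\]
If $\mu\ge\delta$, the case $\ep=0$ shows that $P(z)$ is invertible with $\|P(z)^{-1}\|\le C/\delta$. If $\mu\le\delta$, then $\nu\le2\delta$, and Lemma~\ref{lem:diff} gives $\|P(z)^{-1}\|_{\cB\to\cB^*}\le C/\delta$. This proves (1).

(2) Let $\Pi$ and $G=G^+$ be as in Lemma~\ref{lem:pos}~(1) and Prop.~\ref{prop:core}. On $\Ran\Pi$ set
\[
S(z)=-\ii\Pi G(z)\Pi,\qquad d(z)=\det(1-S(z)).
\]
Since $P=G^{-1}+\ii\Pi$, the operator $P(z)$ is invertible if and only if $d(z)\neq0$, and then
\begin{equation}\label{krein}
P^{-1}=G-\ii G\Pi(1-S)^{-1}\Pi G .
\end{equation}
The function $S$ is continuous on the closed half-disc, and $\|S\|\le1$ on the diameter. Moreover $d\not\equiv0$, because the half-disc meets $\rho(H)$. Lemma~\ref{lem:app} gives $|d(z)|\ge c\mu^{N}$ near $\lambda$, and (2) follows from \eqref{krein} and (L1).

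(3) By Prop.~\ref{prop:core}~(3), $S$ and $d$ are now $C^\infty$ on the closed half-disc. The bound $|d(\lambda+\ii\mu)|\ge c\mu^N$ shows that the Taylor series of $d$ at $\lambda$ is not zero. Therefore $d(z)=(z-\lambda)^nd_1(z)$, with $d_1$ smooth and $d_1(\lambda)\ne0$. So $(z-\lambda)^n(1-S(z))^{-1}$ is smooth on a smaller closed half-disc.

Together with \eqref{krein} and (L1), this gives the bound from $\cB$ to $\cB^*$. It also shows that $(z-\lambda)^n(P^{-1}-G)$ is of class $C^{n+i}$ with values in $B(\cH_s,\cH_{-s})$ for $s>n+i+\frac12$. Its derivatives have finite rank, by the Leibniz rule. Taylor's formula and \eqref{RP} give \eqref{laurent}.

In cases (1) and (3), all real points $\tau\neq\lambda$ close to $\lambda$ are regular. By Thm.~\ref{thm:lap} they are not eigenvalues.
\end{proof}

\section{Propagation estimates}\label{s:prop}

Suppose that $\|R(z)\|\le C|\mu|^{-n}$ locally near an open set $I\subset\rr$. Then $H$ has a smooth functional calculus on $I$ \cite[Subsects.~2.2, 2.3]{GGH1}: the norm limit
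\[
\chi(H)=\lim_{\mu\downarrow0}\frac1{2\pi\ii}\int\chi(\tau)\big(R(\tau+\ii\mu)-R(\tau-\ii\mu)\big)d\tau,\qquad\chi\in C_0^\infty(I),
\]
defines a continuous algebra morphism, and $H\chi(H)=(\tau\chi)(H)$. Differentiating in $t$ shows that $\e^{\ii tH}\chi(H)=(\e^{\ii t\tau}\chi)(H)$.

\begin{theorem}\label{thm:prop}
Assume {\rm(R)}. Let $I$ be an open set of regular points at which {\rm(G)} holds, and let $\chi\in C_0^\infty(I)$. Then $\sup_t\|\e^{\ii tH}\chi(H)\|<\infty$. Moreover, for every bounded operator $Q$ from $\cB^*$ to a Hilbert space,
\[
\int_\rr\|Q\,\e^{\ii tH}\chi(H)f\|^2dt\le C\|Q\|^2\|f\|_\cE^2,\qquad f\in\cE,
\]
where $C$ does not depend on $Q$.
\end{theorem}

\begin{proof}
By a partition of unity, we may assume that $\chi$ is supported in an interval on which (L3) holds for $P(z)^{-1}$, from both sides. By \eqref{RP} and $P(z)^*=P(\bar z)$,
\begin{equation}\label{L2}
|\mu|\int_{\operatorname{supp}\chi}\|R(\tau+\ii\mu)^\#f\|^2d\tau\le C\|f\|^2 .
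\end{equation}
Now $R(z)-R(\bar z)=2\ii\mu R(z)R(\bar z)$. The Cauchy-Schwarz inequality and \eqref{L2} give
\[
|(g|\e^{\ii tH}\chi(H)f)|\le C\|\chi\|_\infty\|f\|\,\|g\| .
\]
By (L1), for $\mu>0$ we also have
\[
\|Q(R(z)-R(\bar z))f\|^2\le C\|Q\|^2\mu\,\|R(\bar z)f\|^2 .
\]
The second claim follows from \eqref{L2}, Plancherel's theorem in $\tau$, and Fatou's lemma as $\mu\downarrow0$.
\end{proof}

\begin{proposition}
In case {\rm(3)} of Thm.~\ref{thm:crit}, let $\chi\in C_0^\infty(]\lambda-r,\lambda+r[)$ be equal to $1$ near $\lambda$, and let $s>n+i+\frac12$. Then, in $B(\cH_s,\cH_{-s})$,
\[
\e^{\ii tH}\chi(H)=-\e^{\ii\lambda t}\sum_{j=1}^n\frac{(\ii t)^{j-1}}{(j-1)!}A_j^\mp+O(|t|^{-i}),\qquad t\to\pm\infty .
\]
\end{proposition}

\begin{proof}
Insert \eqref{laurent} in the formula for $(\e^{\ii t\tau}\chi)(H)$. The regular parts contribute $O(|t|^{-i})$, by integration by parts. For the singular parts, use that modulo $O(|t|^{-\infty})$
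\[
\frac1{2\pi\ii}\int\frac{\e^{\ii t\tau}\chi(\tau)}{(\tau-\lambda\mp\ii0)^j}\,d\tau=\pm1_{\{\pm t>0\}}\,\e^{\ii\lambda t}\frac{(\ii t)^{j-1}}{(j-1)!}.\qedhere
\]
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Definitizable Klein-Gordon operators}\label{ss:old}
We check that Thm.~\ref{thm:lap} contains \eqref{old}. Assume conditions (E), (A1)--(A3) and (M1)--(M3) of \cite{GGH}. With the notation of that paper, $h=b^2-r$. We take $\Lambda=\jap b$, and their operator $a_\chi$ as conjugate operator.

The operators $\Lambda^{-1}$ and $b\Lambda^{-1}$ belong to $C^2(a_\chi)$ \cite[Subsect.~8.1]{GGH}. So (M2) gives (R). By (A3), the operators
\[
\Lambda^{-1}k\Lambda^{-1}\quad\text{and}\quad P(\lambda)-1+(1+\lambda^2)\Lambda^{-2}
\]
are compact. In particular $\rho(H)$ is dense, and the Weyl sequences at $\lambda$ concentrate spectrally at $b^2=\lambda^2$. Modulo compact operators,
\[
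W(\lambda)=2\lambda\Lambda^{-2},\qquad M(\lambda)=(1+\lambda^2)\Lambda^{-2}[b^2,\ii a_\chi]\Lambda^{-2}.
\]
Hence (P) holds if $\lambda\ne0$, $\chi(\lambda^2)=1$, and $\lambda^2$ is not a threshold of $b^2$.

Let $\frac12<\delta\le1$. By (M3), $\jap x^{-\delta}$ maps $\cH$ into $\cH_\delta$, and $S=[\Lambda,\jap x^{-\delta}]\jap x^\delta$ is bounded. Then
\[
\Lambda\jap x^{-\delta}\Lambda^{-1}=\jap x^{-\delta}(1-S^*\Lambda^{-1})=\jap x^{-\delta}+S\jap x^{-\delta}\Lambda^{-1}.
\]
So the weight $\jap x^{-\delta}$ maps $\cE$ into $\cB$, and $\cB^*$ into $\cE$. Estimate \eqref{old} follows by compactness of $I$. Thm.~\ref{thm:prop} gives the energy space estimate of \cite[Prop.~11.3]{GGH}, without the weight on the data.

\subsection{Long-range potentials}\label{ss:long}
Consider \eqref{model} on $\rr^d\times\cN$, where $d\ge1$ and $\cN$ is a closed Riemannian manifold, possibly a point. Let $m\ge0$. Let $v=v_1+v_2$ be real and satisfy, uniformly on $\cN$ and for some $0<\varrho\le1$,
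\begin{equation}\label{pot}
|\partial_x^\alpha v_1|\le C_\alpha\jap x^{-\varrho-|\alpha|},\qquad|v_2|\le C\jap x^{-1-\varrho}.
\end{equation}
We take
\[
\Lambda=(1-\Delta)^{1/2},\qquad a=\tfrac12\big(x\cdot D_x\jap{D_x}^{-2}+\jap{D_x}^{-2}D_x\cdot x\big).
\]
The pseudodifferential calculus in $x$ shows that $\Lambda^{-1}$, $\nabla\Lambda^{-1}$ and $v_1$ belong to $C^n(a)$ for all $n$, and that $\jap a^s\jap x^{-s}$ is bounded for $s\ge0$. In particular the Agmon-H\"ormander space is contained in $\cB$.

With $U=\e^{\ii ta}$ we have
\[
(\cW_t-1)^2v_2=(U-1)^2v_2U^{*2}+2(U-1)v_2(U^*-1)U^*+v_2(U^*-1)^2=O(|t|^{1+\varrho}).
\]
So (R) holds. If $v_2$ decays faster than any power, ${\rm(R_\infty)}$ holds.

The operator $\Lambda^{-1}k\Lambda^{-1}$ is compact. Put $\kappa=1+\lambda^2-m^2$. Modulo compact operators,
\[
P(\lambda)=1-\kappa\Lambda^{-2},\qquad W(\lambda)=2\lambda\Lambda^{-2},\qquad M(\lambda)=2\kappa\Lambda^{-4}D_x^2\jap{D_x}^{-2}.
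\]
Weyl sequences concentrate spectrally at $-\Delta=\lambda^2-m^2$. Therefore (P) holds whenever $\lambda^2-m^2\notin\sigma(-\Delta_\cN)$, and our theorems apply at all these energies.

On $\rr^d$, the Kato-Agmon-Simon theorem \cite[Thm.~XIII.58]{RS} shows that $p(\lambda)$ is injective for $|\lambda|>m$. So every such $\lambda$ is regular. Thm.~\ref{thm:prop}, with $Q(f_0,f_1)=R^{-1/2}1_{\{|x|<R\}}(f_0,\nabla f_0,f_1)$, gives \eqref{local}. This includes $m=0$ and $v=\jap x^{-\varrho}$ with $\varrho<1$. In that case $h$ has infinitely many negative eigenvalues, so \cite{GGH} does not apply.

\subsection{Superradiant potentials}
Let $d=1$. Assume that $v=v_\pm+w_\pm$ for $\pm x\ge-1$, where $v_\pm\in\rr$ and $w_\pm$ are as in \eqref{pot}. Condition (R) holds as before. Choose smooth real functions $j_\pm(x)$ with $j_+^2+j_-^2=1$ and $j_\pm=0$ for $\pm x\le-1$. Set
\[
p_\pm(z)=-\Delta+m^2-(z-v_\pm-w_\pm)^2 .
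\]
These are pencils of Subsect.~\ref{ss:long}, evaluated at $z-v_\pm$. Condition (G2) follows from the pseudodifferential calculus. The operator $j_\pm p-p_\pm j_\pm=2j_\pm'\partial_x+j_\pm''$ is of first order with compact support, so (G3) holds with $s_0=1$.

Thus (G) holds at every $\lambda$ such that $(\lambda-v_\pm)^2-m^2\notin\sigma(-\Delta_\cN)$ for both signs. For non-real $z$ the operators $P_\pm(z)$ are Fredholm. Gluing their parametrices as in \eqref{param} shows that $P(z)$ is Fredholm, so $\rho(H)$ is dense. Property (L) and the conclusions of Thm.~\ref{thm:prop} therefore hold outside a closed null set of energies.

Resonances which are not eigenvalues do occur, as in \cite{Ba}. On $\rr$ take $v=v_0\operatorname{sgn}x$ with $v_0>m$. Then $p(0)=-\partial_x^2+m^2-v_0^2$ is injective. For $\mu>0$, let $u_\mu=\e^{\ii\kappa_\pm|x|}$ on $\pm x>0$, where $\kappa_\pm^2=(\ii\mu\mp v_0)^2-m^2$ and $\im\kappa_\pm>0$. Then $\kappa_+=-\bar\kappa_-$, and
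\[
p(\ii\mu)u_\mu=2(\im\kappa_-)\,\delta_0 .
\]
As $\mu\to0$ we have $\im\kappa_-\to0$, while $u_\mu$ tends to a non-zero distribution. Since $\Lambda^{-1}\delta_0\in\cB$, the point $0$ is not regular.

\subsection{Accumulation of eigenvalues}
For self-adjoint operators, the Mourre estimate prevents eigenvalues from accumulating. The next example shows that this fails for Klein-Gordon operators of any finite smoothness, even when the energy has finitely many negative directions. So ${\rm(R_\infty)}$ cannot be weakened to a fixed class $C^n(a)$ in Thm.~\ref{thm:crit}~(3).

\begin{proposition}\label{prop:counter}
For every $n\ge2$ there are a self-adjoint $a$ and bounded self-adjoint $h,k\in C^n(a)$ with the following properties. The operator $k$ has finite rank, $h$ is a finite rank perturbation of a positive invertible operator, {\rm(P)} holds at $\lambda=1$ with $\Lambda=1$, and real eigenvalues of $H$ accumulate at $1$.
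\end{proposition}

\begin{proof}
\emph{Step 1: an oscillating Cauchy integral.} Let $\xi_0\in C_0^\infty(]1-\eta,1+\eta[)$ be real with $\int\xi_0^2=1$, where $\eta$ is small. Set
\[
\xi(x)=\sum_{j\ge2}2^{j/4}\xi_0(2^jx),\qquad w(x)=x^n\xi(x),\qquad g(y)=\int\frac{\xi(x)^2}{x-y}\,dx .
\]
The terms have disjoint supports in $]0,\frac12[$. By scaling, $\xi\in L^2(\rr)$ and $w\in H^n(\rr)$.

Let $g_0(y)=\int\xi_0^2(x)(x-y)^{-1}dx$. For $1+\eta<y<2-2\eta$ we have
\[
2^{-i/2}g(2^{-i}y)=\sum_{j\ge2-i}2^{j/2}g_0(2^jy)\ \longrightarrow\ \sum_{j\in\mathbb Z}2^{j/2}g_0(2^jy),\qquad i\to\infty .
\]
As $\eta\to0$, the last sum tends to $\sum_{j\in\mathbb Z}2^{j/2}(1-2^jy)^{-1}$. This function tends to $-\infty$ as $y\downarrow1$ and to $+\infty$ as $y\uparrow2$. So we can fix $1<y_1<y_2<2$, and then $\eta$, such that $\xi$ vanishes near each interval $2^{-i}[y_1,y_2]$ and
\begin{equation}\label{osc}
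g(2^{-i}y_1)\to-\infty,\qquad g(2^{-i}y_2)\to+\infty .
\end{equation}
Moreover $\int w^2(x)(x-y)^{-1}dx=\varpi(y)+y^{2n}g(y)$, where $\varpi$ is a real polynomial.

\emph{Step 2: matching a Taylor expansion.} For real $\delta\ne0$ let
\[
b_\delta(z)=\delta-(\operatorname{sgn}\delta)(z-1)-(z-1)^2 .
\]
The $i$-th Taylor coefficient of $1/b_\delta$ at $z=1$ is $\delta^{-1}|\delta|^{-i}(1+O(\delta))$. Hence any non-zero linear form on real jets of order less than $2n$ takes both signs on the jets of the functions $1/b_\delta$. The convex cone generated by these jets is thus contained in no half-space, so it is the whole space. We can therefore choose finitely many $\delta_j\neq0$ and $\gamma_j\in\rr$, $1\le j\le N$, with
\begin{equation}\label{jet}
\sum_j\frac{\gamma_j^2}{b_{\delta_j}(z)}=-z^2-\varpi(z^2-1)+O((z-1)^{2n}).
\end{equation}

\emph{Step 3: the pencil.} Let $\beta$ be smooth and non-decreasing, with $\inf\beta>0$, $\beta'\in C_0^\infty(\rr)$, and $\beta(x)=1+x$ for $|x|\le\frac12$. On $\cH=\cc\oplus\cc^N\oplus L^2(\rr)$ take $a=0\oplus0\oplus\ii\partial_x$ and
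\[
p(z)\begin{pmatrix}c_0\\ (c_j)\\ u\end{pmatrix}=\begin{pmatrix}-z^2c_0+\sum\gamma_jc_j+(w|u)\\ (\gamma_jc_0+b_{\delta_j}(z)c_j)\\ c_0w+(\beta-z^2)u\end{pmatrix}.
\]
This has the form $h+2zk-z^2$, with $h$ and $k$ as required. Modulo finite rank operators, $M(1)=\beta'$ and $W(1)=2$. Weyl sequences at $1$ concentrate at $x=0$, so (P) holds.

Let $z$ be real and close to $1$, with $y=z^2-1\in2^{-i}[y_1,y_2]$. Take $c_0=1$, $c_j=-\gamma_j/b_{\delta_j}(z)$ and $u=-w/(x-y)\in L^2(\rr)$. This vector annihilates the last two rows. By \eqref{jet}, the first row equals $-y^{2n}(g(y)+O(1))$. By \eqref{osc} and continuity, it vanishes for some $y\in2^{-i}[y_1,y_2]$, for every large $i$. This gives eigenvalues $z_i>1$ with $z_i\to1$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{lem:app}
Let $S$ be a matrix function, holomorphic on $D=D^+(\lambda,r)$ and continuous on $\bar D$, with $\|S\|\le1$ on the diameter. Assume that $d=\det(1-S)\not\equiv0$. Then there are $c,N>0$ such that $|d(z)|\ge c\mu^N$ for $z\in D$ close to $\lambda$.
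\end{lemma}

\begin{proof}
The zeros of $d$ in $D$ are countable. Those on the diameter form a null set, by the boundary uniqueness theorem. Decreasing $r$, we may thus assume that $d\neq0$ on the closed semicircle.

Let $d_t=\det(1-tS)$ for $t<1$ close to $1$. On the semicircle, $|d_t/d-1|<\frac12$. On the diameter, $d_t$ has the continuous logarithm $\operatorname{Tr}\log(1-tS)$. Its imaginary part is bounded uniformly in $t$, because the eigenvalues of $1-tS$ have positive real part. So a continuous argument of $d_t$ along $\partial D$ has oscillation at most $C_1$, with $C_1$ independent of $t$.

By the argument principle, $d_t$ has at most $C_1/2\pi$ zeros $z_{j,t}$ in $D$. Write
\[
d_t(z)=\e^{F_t(z)}\prod_j(z-z_{j,t}),
\]
with $F_t$ holomorphic on $D$ and continuous on $\bar D$. Since $D$ is convex, the argument of each factor $z-z_{j,t}$ increases monotonically by $2\pi$ along $\partial D$. So $\im F_t$ has oscillation at most $2C_1$ on $\partial D$, hence on $D$. It follows that $|F_t'(z)|\le C/\operatorname{dist}(z,\partial D)$.

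Let $t\to1$ along a sequence for which the number of zeros is constant and $z_{j,t}\to z_j\in\bar D$. We obtain, away from the $z_j$ and the zeros of $d$,
\[
\Big|\frac{d'(z)}{d(z)}\Big|\le\frac C{\operatorname{dist}(z,\partial D)}+\sum_j\frac1{|z-z_j|}.
\]
So every zero of $d$ in $D$ is one of the $z_j$. The non-real $z_j$ are at a positive distance from $\lambda$, and the real ones satisfy $|z-z_j|\ge\mu$. Hence, for $z\in D$ near $\lambda$, we have $d(z)\ne0$ and $|d'(z)/d(z)|\le N/\mu$. Integration along vertical segments completes the proof.
\end{proof}

\end{document}
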